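\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\to}{\longrightarrow}
\newcommand{\bs}{\backslash}
\newcommand{\xra}{\xrightarrow}
\newcommand{\mC}{\mathbb C}
\newcommand{\mH}{\mathbb H}
\newcommand{\mK}{\mathbb K}
\newcommand{\mR}{\mathbb R}
\newcommand{\bMO}{\mathbf{MO}}
\newcommand{\bMU}{\mathbf{MU}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{con}[equation]{Construction}

\begin{document}

\title{A short proof of the splitting of global Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwede's theorem that the value of a global Mackey functor
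at an orthogonal, unitary or symplectic group is naturally a direct sum of kernels
of restriction homomorphisms.
The proof needs no description of a double coset space or of its orbit types.
One matrix identity shows that all terms but one in the relevant double coset formula vanish.
\end{abstract}

\maketitle

\section*{Introduction}

This note simplifies the proof of the main result of Schwede's paper \cite{schwede:split}.
We write $G(n)$ for the $n$-th group in any one of the three series $O(n)$, $U(n)$ and $Sp(n)$.
The result then reads as follows:\medskip

{\bf Theorem} (Schwede){\bf .}
{\em Let $F$ be a global functor, and let $n\geq 1$.
Restriction from $F(G(n))$ to $F(G(n-1))$ has a section that is natural in $F$.
Moreover, inflation followed by transfer identifies $F(G(n))$ with the direct sum of $F(G(0))$
and the kernels of the restrictions $F(G(k))\to F(G(k-1))$ for $1\leq k\leq n$.}\medskip

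This is \cite[Theorem 1.4]{schwede:split}. We prove it, with the same splitting maps,
as Theorem \ref{thm:splitting} below.
Applied to the equivariant homotopy groups of global spectra, the theorem
yields stable splittings of global classifying spaces \cite[Section 2]{schwede:split}
and the regularity of Euler classes in equivariant bordism;
we recall the second application in Section \ref{sec:regularity}.
Its non-equivariant forerunners are Nakaoka's decomposition of the homology of symmetric groups
\cite{nakaoka}, Dold's proof of that decomposition \cite{dold}, and the stable splittings of $BG(n)$
by Snaith \cite{snaith} and Mitchell--Priddy \cite{mitchell-priddy}.

The proof in \cite{schwede:split} follows Dold in descending from $G(n)$ to $G(n-1)$.
Most of the work goes into an explicit three-term formula for the restriction to $G(n-1)$
of a transfer from $G(k)\times G(n-k)$, see \cite[Proposition 1.1]{schwede:split}.
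To obtain it, one identifies the double coset space with an interval, finds its orbit type strata
and their stabilizers, and evaluates the contribution of each stratum.

We restrict all the way to $G(k)$ instead, and we only transfer classes
inflated from some $x\in F(G(k))$ that vanishes on $G(k-1)$.
The double coset space is now larger in general, but we need not know what it is.
The class $x$ vanishes on every subgroup of $G(k)$ that fixes a nonzero vector,
and for every nontrivial double coset, the lower left block of a representing matrix supplies such a vector.
The trivial coset is an isolated fixed point, and it contributes $x$.
So the restricted transfer is $x$ itself, and this alone suffices to split
the filtration of $F(G(n))$ by kernels of restrictions.

The relation just described also follows from the calculation in \cite{schwede:split},
and splitting a filtration one layer at a time is a standard device.
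Our contribution is the direct argument that makes that calculation unnecessary.
The closest precedent we know is \cite[Proposition 1.3]{schwede:chern}, where Schwede
also discards double cosets without listing them, and tests the remaining ones against
the matrix $\left(\begin{smallmatrix}-E&0\\0&E\end{smallmatrix}\right)$, as we do below.
That argument concerns unitary groups; its terms vanish because a center of positive dimension
makes Weyl groups infinite. The fixed vector argument treats all three series at once.

\section{The splitting}

We start by listing the properties of global functors that enter the proof.
A {\em global functor} $F$, in the sense of \cite[Definition 4.2.2]{schwede:global},
provides an abelian group $F(G)$ for every compact Lie group $G$,
a homomorphism $\alpha^*:F(G)\to F(K)$ for every continuous homomorphism $\alpha:K\to G$,
and a transfer homomorphism $\tr_H^G:F(H)\to F(G)$ for every closed subgroup $H$ of $G$.
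We write $\res^G_K$ for $\alpha^*$ if $\alpha$ is an inclusion.
The relations that characterize global functors are listed after \cite[Theorem 4.2.6]{schwede:global},
and we use the following ones.
The maps $\alpha^*$ are contravariantly functorial, inner automorphisms induce the identity,
$\tr_G^G$ is the identity, and closed subgroups $K$ and $H$ of $G$ satisfy the double coset formula
\begin{equation}\label{eq:double coset}
  \res^G_K\circ\tr_H^G\ =\ \sum_M\ \chi^\sharp(M)\cdot \tr^K_{K\cap gHg^{-1}}\circ\, c_g^*\ .
\end{equation}
The sum is finite, and $M$ runs through the connected components of the orbit type strata
of $K\bs G/H$, the orbit space of the $K$-manifold $G/H$.
The element $g\in G$ is chosen with $KgH\in M$, and
$c_g:K\cap gHg^{-1}\to H$ is given by $c_g(a)=g^{-1}ag$.
The integer $\chi^\sharp(M)$ is the internal Euler characteristic;
we only need that it equals $1$ when $M$ is a point.
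The formula goes back to Feshbach \cite{feshbach};
see also \cite[IV \S 6]{lms} and \cite[Theorem 3.4.9]{schwede:global}.

\begin{con}
  Let $\mK$ be $\mR$, $\mC$ or $\mH$, and let $G(n)$ be the corresponding matrix group
  $O(n)$, $U(n)$ or $Sp(n)$. For $0\leq k\leq n$, we view $G(k)\times G(n-k)$
  as the group of block diagonal matrices in $G(n)$, and $G(k)$ as its first factor.
  We abbreviate $\res^{G(n)}_{G(k)}$ to $\res^n_k$. For a global functor $F$ we set
  \[ F(G;0)\ =\ F(G(0))\text{\qquad and\qquad}
     F(G;k)\ =\ \ker\big(\res^k_{k-1}:F(G(k))\to F(G(k-1))\big) \]
  for $k\geq 1$. Following \cite[Construction 1.3]{schwede:split}, we define
  \[ \psi_{k,n}\ :\ F(G;k)\ \to\ F(G(n))\ ,\quad
     \psi_{k,n}(x)\ =\ \tr_{G(k)\times G(n-k)}^{G(n)}(p^*(x))\ , \]
  where $p:G(k)\times G(n-k)\to G(k)$ is the projection. These maps are natural in $F$.
\end{con}

\begin{prop}\label{prop:extension}
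  For all $0\leq k\leq n$ and all $x\in F(G;k)$, we have $\res^n_k(\psi_{k,n}(x))=x$.
\end{prop}
\begin{proof}
  We set $K=G(k)$ and $H=G(k)\times G(n-k)$. Since $p$ is the identity on $K$,
  we have $\res^H_K(p^*(x))=x$. This settles the cases $k=0$ and $k=n$, in which $H=G(n)$.
  For $0<k<n$, we evaluate \eqref{eq:double coset} on $p^*(x)$.

  We write $g\in G(n)$ as $\left(\begin{smallmatrix}A&*\\ C&*\end{smallmatrix}\right)$
  with $A$ of size $k\times k$. As $g$ preserves orthogonal complements,
  it lies in $H$ if and only if $C=0$.
  An element $a\in K\cap gHg^{-1}$ and its image $b=p(c_g(a))$ in $G(k)$ are related by
  \[ \begin{pmatrix}a&0\\0&E_{n-k}\end{pmatrix}\begin{pmatrix}A&*\\ C&*\end{pmatrix}
     \ =\ \begin{pmatrix}A&*\\ C&*\end{pmatrix}\begin{pmatrix}b&0\\0&*\end{pmatrix}\ , \]
  where $E_{n-k}$ is the identity matrix. The first $k$ columns of this equation say that
  \begin{equation}\label{eq:blocks}
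    aA\ =\ Ab\text{\qquad and\qquad} C\ =\ Cb\ .
  \end{equation}

  Suppose that $g\notin H$. Then $C$ has a nonzero row,
  and by the second equation this row is fixed by the whole image of $p\circ c_g$.
  The group $G(k)$ acts transitively on row vectors of length one,
  and $G(k-1)$ is the stabilizer of $(0,\dots,0,1)$.
  So $p\circ c_g$ is conjugate in $G(k)$ to a homomorphism with values in $G(k-1)$,
  and hence $c_g^*(p^*(x))=0$.

  The coset $eH$ is fixed by $K$, and we claim that it is an isolated fixed point.
  Indeed, the cosets $gH$ with $A$ invertible form an open neighborhood of $eH$.
  If such a coset is fixed by $a=-E_k$, then the first equation of \eqref{eq:blocks} gives $b=-E_k$,
  and the second gives $C=0$.

  So the trivial double coset is by itself one of the components $M$, with summand
  $\res^H_K(p^*(x))=x$. Every other component is represented by some $g\notin H$,
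  and so its summand is zero.
\end{proof}

\begin{thm}\label{thm:splitting}
  Let $F$ be a global functor, and let $n\geq 1$.
  In each of the orthogonal, unitary and symplectic cases, the map
  \[ \sum\psi_{k,n}\ :\ \bigoplus_{k=0}^n F(G;k)\ \to\ F(G(n)) \]
  is an isomorphism, and $\res^n_{n-1}:F(G(n))\to F(G(n-1))$
  has an additive section that is natural in $F$.
\end{thm}
\begin{proof}
  We show that for every $0\leq m\leq n$, the natural homomorphism
  \[ \Phi_m\ =\ \sum \res^n_m\circ\,\psi_{k,n}\ :\ \bigoplus_{k=0}^m F(G;k)\ \to\ F(G(m)) \]
  is bijective. The case $m=n$ is the first claim, and the case $m=n-1$ provides the natural section
  $(\sum_{k<n}\psi_{k,n})\circ\Phi_{n-1}^{-1}$.

  For $0\leq k\leq m$, let $I_k\subseteq F(G(m))$ be the preimage of $F(G;k)$ under $\res^m_k$,
  and set $I_{m+1}=0$. The map $\res^m_k:I_k\to F(G;k)$ has kernel $I_{k+1}$.
  By Proposition \ref{prop:extension}, the map $\res^n_m\circ\,\psi_{k,n}$
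  takes values in $I_k$ and is a section to it.
  So this section embeds $F(G;k)$ as a complement of $I_{k+1}$ in $I_k$.
  Since $I_0=F(G(m))$ and $I_{m+1}=0$, the group $F(G(m))$ is the direct sum of these complements.
\end{proof}

The proof of the theorem is now complete. The next two remarks recover further
statements of \cite{schwede:split} by the same method.

\begin{rk}[Compatibility of the splittings]
  The relation $\res^n_m\circ\,\psi_{k,n}=\psi_{k,m}$ holds for all $k\leq m\leq n$,
  so our section coincides with the one in \cite{schwede:split}.
  To see this, we repeat the proof of Proposition \ref{prop:extension} with $K=G(m)$,
  taking $A$ of size $m\times k$. The equations \eqref{eq:blocks} still hold,
  so all summands with $C\neq 0$ vanish.
  The cosets with $C=0$ correspond to the $k$-planes in $\mK^m$. They form the orbit of $eH$,
  whose stabilizer is $J=G(k)\times G(m-k)$.
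  By the slice theorem, nearby orbits of the same type contain $J$-fixed points close to $eH$.
  But $eH$ is isolated even among the $G(k)$-fixed points.
  So its orbit is again a one-point component $M$, and the corresponding summand is $\psi_{k,m}(x)$.
\end{rk}

\begin{rk}[Symmetric groups]
  The argument also gives the splitting for symmetric groups in \cite[Remark 1.5]{schwede:split},
  if we take $G(n)=\Sigma_n$ to be the group of permutation matrices.
  A nonzero row of $C$ is then a standard basis vector,
  so its stabilizer in $\Sigma_k$ is conjugate to $\Sigma_{k-1}$.
  The coset $eH$ is isolated because $G(n)/H$ is finite. Nothing else changes.
\end{rk}

\section{Regularity of Euler classes}\label{sec:regularity}

For completeness, we recall how the second main result of \cite{schwede:split}
follows from Theorem \ref{thm:splitting}; the deduction is that of \cite[Section 3]{schwede:split}.
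It concerns the global Thom spectra $\bMU$ and $\bMO$ of \cite[Examples 6.1.53 and 6.1.7]{schwede:global},
which have Thom isomorphisms for complex and for real representations, respectively.

\begin{cor}
  Let $k_1,\dots,k_m\geq 1$. For $\Gamma=U(k_1)\times\dots\times U(k_m)$,
  multiplication by the Euler class of the tautological representation $\mC^{k_1+\dots+k_m}$
  is injective on $\bMU^*_\Gamma$.
  The same holds for $\Gamma=O(k_1)\times\dots\times O(k_m)$, the representation $\mR^{k_1+\dots+k_m}$
  and the ring $\bMO^*_\Gamma$.
\end{cor}
\begin{proof}
  Euler classes turn direct sums into products. In the complex case it thus suffices to treat
  the Euler class $e$ of the $(L\times U(n))$-representation $\mC^n$,
  where $n\geq 1$ and $L$ is a compact Lie group that acts trivially.
  For every global functor $F$, the groups $F(L\times -)$ form a global functor with restriction maps
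  $(L\times\alpha)^*$, by \cite[(4.2.14) and Theorem 4.2.15]{schwede:global}.
  The unit sphere of $\mC^n$ is the orbit $(L\times U(n))/(L\times U(n-1))$,
  so its Gysin sequence takes the form
  \[ \bMU^{*-1}_{L\times U(n)}\ \xra{\ \res\ }\ \bMU^{*-1}_{L\times U(n-1)}\ \to\
     \bMU^{*-2n}_{L\times U(n)}\ \xra{\ e\cdot-\ }\ \bMU^*_{L\times U(n)}\ . \]
  The first map is surjective by Theorem \ref{thm:splitting}, applied in each degree
  to the global functor $\bMU^{*-1}_{L\times -}$. By exactness, the last map is injective.
  For the real case, we replace $U$, $\mC$, $\bMU$ and the degree $2n$ by $O$, $\mR$, $\bMO$ and $n$.
\end{proof}

\end{document}
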